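# Inverse Mean Curvature Flow and the Center of Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center of the foliation of an asymptotically flat end by weak inverse mean curvature flow, a problem which goes back to Huisken and Ilmanen. In harmonic coordinates the barycenters of the leaves always converge, in every dimension and without parity conditions. The limit need not be the center of mass. Every point is the center of some flow, and even the flow from the horizon of a manifold of nonnegative scalar curvature can be centered arbitrarily far from the center of mass.

Under the Regge–Teitelboim conditions in dimensions $3\le n\le 6$, every flow nevertheless recovers the center of mass from the rate at which its barycenters converge. We also show that the Hawking mass of the leaves tends to the ADM mass when $3\le n\le 6$, and that this fails, already in Euclidean space, for every $n\ge7$.

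## 1 Introduction

Let $(M^n,g)$, $n\ge3$, be a smooth, complete, connected Riemannian manifold with compact and possibly empty boundary. We call it *asymptotically flat* if the complement of a compact set carries a chart $x$ onto the exterior of a ball in $\mathbb R^n$ such that
$$h_{ij}:=g_{ij}-\delta_{ij}=O_3(|x|^{-\tau}),\qquad \tau>\tfrac{n-2}{2},\qquad R_g\in L^1. \tag{1.1}$$
Here $O_k$ means that each of the first $k$ derivatives gains a factor $|x|^{-1}$. Decreasing $\tau$, we assume that $\tau<n-2$ and that $\tau$ is not an integer.

Write $\theta=x/|x|$, $S_r=\{|x|=r\}$ and $\omega=|\mathbb S^{n-1}|$. For an affine function $f$, put
$$\mathbb U_f^k=f(\partial_jh_{jk}-\partial_kh_{jj})-h_{jk}\partial_jf+h_{jj}\partial_kf,$$
and define
$$m(r)=\frac{1}{2(n-1)\omega}\int_{S_r}\mathbb U_1\cdot\theta,\qquad c^i(r)=\frac{1}{2(n-1)\omega}\int_{S_r}\mathbb U_{x^i}\cdot\theta .$$
The limit $m$ of $m(r)$ is the ADM mass. The vector $c(r)$ may diverge [CN15]. It has a limit $c$ under the *Regge–Teitelboim conditions* [RT74, BO87],
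$$h(x)-h(-x)=O_2(|x|^{-1-\tau}),\quad R_g=O(|x|^{-2-2\tau}),\quad R_g(x)-R_g(-x)=O(|x|^{-3-2\tau}). \tag{1.2}$$
If also $m\neq0$, then $C=c/m$ is the *center of mass*.

Huisken and Yau [HY96] described the center of mass geometrically, as the limiting center of a foliation by spheres of constant mean curvature. Their construction was extended and identified with $C$ in [CW08, Hu09, Hu10, Ne15].

A second natural foliation comes from inverse mean curvature flow (IMCF), in which hypersurfaces $\Sigma_t$ move with velocity $H^{-1}\nu$. By a *flow* we mean a proper weak solution in the sense of [HI01], defined outside a bounded set. Huisken and Ilmanen proposed to show that a flow is eventually smooth and to determine the center of mass of the resulting foliation [HI08, p. 435]. They proved eventual smoothness in $\mathbb R^n$. It was extended to Schwarzschild space by Li–Wei [LW17] and to all asymptotically flat manifolds by Harvie–Wang [HW24].

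This paper settles the question of the center. The convergence theorems in [Ge90, Ur90, HI01] concern rescaled leaves, and rescaling erases translations. The closest earlier result that we know is that of Scheuer [Sc16], on the approach of unrescaled convex solutions in $\mathbb R^n$ to a family of expanding spheres.

The choice of coordinates matters. When $n=3$, the substitution $x\mapsto x+|x|^{1-\tau}e_1$ preserves (1.1) and moves barycenters by an unbounded amount. We therefore fix *harmonic coordinates* $u=(u^1,\dots,u^n)$ near infinity, meaning that
$$\Delta_gu=0,\qquad \int_{S_r}\partial_\nu u\,d\mu_g=0,\qquad u-x=O_2(|x|^{1-\tau}). \tag{1.3}$$
These exist, and they are unique up to a constant and a decaying term (Lemma A.2). The *area radius* $r$ and the *barycenter* $\beta$ of a leaf are given by
$$|\Sigma_t|=\omega r^{n-1},\qquad \beta=\frac1{|\Sigma_t|}\int_{\Sigma_t}u\,d\mu_g .$$

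**Theorem 1.1 (Existence of the Center).** *For every flow in an asymptotically flat manifold, the limit $z=\lim_{t\to\infty}\beta\in\mathbb R^n$ exists.*

We call $z$ the *center* of the flow. No parity condition is imposed, the scalar curvature may change sign, and the mass may vanish. In particular, $z$ exists on manifolds which have no center of mass. The next theorem shows that $z$ depends on the flow.

**Theorem 1.2 (Flows with Prescribed Center).** *Let $(M^n,g)$ be asymptotically flat.*

1. *Every point of $\mathbb R^n$ is the center of a smooth flow.*
2. *Let $\Sigma^1,\Sigma^2$ be the leaves of area radius $r$ of two flows with centers $z_1,z_2$. In the chart $x$, the Hausdorff distance between $\Sigma^1$ and $\Sigma^2+(z_1-z_2)$ tends to zero as $r\to\infty$.*

The center of mass appears in the next term of the expansion of $\beta$.

**Theorem 1.3 (Drift of the Barycenter).** *Let $3\le n\le6$, assume (1.1) and (1.2), and normalize $u$ so that $u(x)+u(-x)\to0$. Then every flow satisfies*
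$$\beta=z+\frac{mz-c}{(n-2)\,r^{n-2}}+o(r^{2-n}). \tag{1.4}$$
*In particular, if $m\ne0$, then for every flow*
$$C=z-\frac{n-2}{m}\lim_{r\to\infty}r^{n-2}(\beta-z),$$
*and $z=C$ if and only if $\beta-z=o(r^{2-n})$.*

*Remark.* We make no claim about (1.4) for $n\ge7$. The restriction on the dimension has the same origin as the one in Theorem 1.5 below, which is sharp.

### 1.1 Two applications

A manifold with a horizon has a distinguished flow, namely the one used to prove the Penrose inequality in [HI01]. One might hope that this flow at least is centered at $C$. This fails even when the Penrose inequality is almost an equality.

**Theorem 1.4 (The Flow from the Horizon).** *Let $m>0$, $p\in\mathbb R^3$ and $\varepsilon>0$. There is an asymptotically flat $(M^3,g)$ satisfying (1.2), with $R_g\ge0$, mass $m$ and center of mass $p$, such that:*

- *$\partial M$ is an outermost minimal sphere with $m-\sqrt{|\partial M|/16\pi}<\varepsilon$;*
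- *with $u$ normalized as in Theorem 1.3, the flow from $\partial M$ has center $z=0$.*

Our second application concerns the Hawking mass
$$m_H(\Sigma)=\frac{r^{n-2}}2(1-\mathcal W),\qquad \mathcal W=\frac1{|\Sigma|}\int_\Sigma\Big(\frac{rH}{n-1}\Big)^2d\mu_g .$$
For $n=3$, Huisken and Ilmanen proved $\lim m_H(\Sigma_t)\le m$ in [HI01]. Shi–Wang–Wu [SWW09] showed that $m_H\to m$ along families of surfaces which are nearly round in a quantitative sense.

**Theorem 1.5 (Limit of the Hawking Mass).**

1. *If $3\le n\le6$, then $m_H(\Sigma_t)\to m$ for every flow in an asymptotically flat $(M^n,g)$.*
2. *If $n\ge7$, there is a smooth flow in $\mathbb R^n$ with $m_H(\Sigma_t)\to-\infty$.*

### 1.2 Method of proof and organization

We write the leaves as graphs $|x|=re^{\varphi(\theta,s)}$, where $s=\log r$. At a Euclidean sphere, IMCF linearizes to $\varphi_s=L\varphi$ with $L=\frac1{n-1}\Delta_{\mathbb S^{n-1}}$. Spherical harmonics of degree $\ell$ therefore decay like $r^{-\lambda_\ell}$, where
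$$\lambda_\ell=\frac{\ell(\ell+n-2)}{n-1},\qquad \lambda_1=1,\qquad\lambda_2=\frac{2n}{n-1},\qquad \lambda_{\ell+1}-\lambda_\ell\ge1 .$$
A translation is a term of size $r^{-1}$ in $\varphi$. When $n=3$, the metric produces larger terms, of size $r^{-\tau}$, so decay estimates alone do not yield a center.

The additional input is that $\partial_\nu u$ integrates to zero over each leaf. To first order, the velocity of $\beta$ then involves only the $\ell=1$ part of the mean curvature. This part does not depend on $\varphi$, and it is a multiple of $c(r)$ by an identity known from the study of constant mean curvature spheres [CW08, Hu09]. We obtain
$$\frac{d\beta}{ds}=r^{2-n}c(r)+r\cdot(\text{quadratic terms}),$$
and both terms are integrable in $s$. Under (1.2), the quadratic terms cancel to leading order between antipodal points. Thus, when $m>0$, the barycenter does move toward the center of mass, but its speed decays too quickly for it to arrive.

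Section 2 proves quantitative roundness of the leaves and constructs flows with prescribed asymptotics. Section 3 computes the velocity of the barycenter, and Section 4 proves Theorems 1.1 and 1.2. Theorem 1.3 is proved in Section 5 and the applications in Section 6. The appendix collects the linear theory.

Throughout, $\nabla$ and $\Delta$ refer to the round metric $\gamma$ on $\mathbb S^{n-1}$. We write $\langle f\rangle$ for the mean of $f$ over $\mathbb S^{n-1}$ and $\mathcal H_\ell$ for the spherical harmonics of degree $\ell$. The letter $\sigma$ denotes any number with
$$\tfrac12<\sigma<1,\qquad\sigma\le\tau .$$

## 2 Roundness of the leaves

We start from the following known facts.

**Theorem 2.1 (Huisken–Ilmanen, Harvie–Wang).** *Flows exist in every asymptotically flat manifold. For any flow and all large $t$, the leaves form a smooth solution of IMCF, and $e^{-t}|\Sigma_t|$ is constant. They are graphs $|x|=re^{\varphi}$ with $\varphi\to0$ in $C^1(\mathbb S^{n-1})$, and $rH$ lies between two positive constants.*

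Existence and area growth are [HI01, Theorem 3.1 and Lemma 1.6]. The $C^1$ convergence and the upper bound on $H$ come from the blow-down analysis in [HI01, Section 7]; see also [HW24, Section 2]. Smoothness and the lower bound on $H$ are [HW24, Theorem 2.1]. Conversely, a smooth solution with $H>0$ which foliates a neighborhood of infinity is a flow, by [HI01, Lemma 2.3].

Since $dt=(n-1)\,ds$, the normal speed in the time $s$ is $(n-1)/H$. Put $\zeta=\log|x|-s-\varphi$. The flow equation becomes
$$1+\varphi_s=\frac1F,\qquad F:=\frac{H}{(n-1)|d\zeta|_g}=q-a^{ij}\nabla_i\nabla_j\varphi . \tag{2.1}$$
By scaling, $q$ and $a^{ij}$ are fixed smooth functions of $\theta$, of $\nabla\varphi$, and of the value $K$ of $(h,|x|\partial h)$ at the point $re^\varphi\theta$. When $K=0$,
$$q=W^{-2},\qquad a^{ij}=\frac{\gamma^{ij}-W^{-2}\nabla^i\varphi\nabla^j\varphi}{(n-1)W^2},\qquad W^2=1+|\nabla\varphi|^2 .$$
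Let $\|\cdot\|_{\alpha,s}$ and $\|\cdot\|_{2+\alpha,s}$ denote the parabolic Hölder norms on $\mathbb S^{n-1}\times[s,s+1]$.

**Lemma 2.2.** *For some $\alpha\in(0,1)$ we have $\|\varphi\|_{2+\alpha,s}\to0$ as $s\to\infty$.*

*Proof.* By Theorem 2.1, $F$ lies between two positive constants and $a^{ij}\to\gamma^{ij}/(n-1)$ uniformly. The Calderón–Zygmund estimate, applied to $a^{ij}\nabla_i\nabla_j\varphi=q-F$, bounds $\varphi(\cdot,s)$ in $W^{2,2n}$ uniformly for large $s$.

Differentiate the expression for $F$ in $s$ and substitute $\varphi_s=F^{-1}-1$. This gives
$$F_s=\nabla_i\big(F^{-2}a^{ij}\nabla_jF\big)+B^i\nabla_iF+E,\qquad |B|+|E|\le C(1+|\nabla^2\varphi|).$$
The equation is uniformly parabolic, and $B,E$ are bounded in $L^\infty_sL^{2n}_\theta$. By the De Giorgi–Nash–Moser estimate [LSU68, Chapter III, Theorem 10.1], $F$ is uniformly Hölder continuous in space and time. Hence so is $\varphi_s$.

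The elliptic Schauder estimate on each time slice now bounds $\varphi(\cdot,s)$ in $C^{2,\alpha'}$ for some $\alpha'>0$. Since $\varphi$ is Lipschitz in $s$, interpolation shows that $\nabla^2\varphi$ is also uniformly Hölder continuous in $s$. Finally $\varphi\to0$ uniformly, so the claim follows by compactness after decreasing the exponent. ∎

We rewrite (2.1) as
$$\varphi_s-L\varphi=\mathcal N_h[\varphi]:=Q(\theta,\nabla\varphi,\nabla^2\varphi,K). \tag{2.2}$$
The function $Q$ is smooth for small values of its last three arguments, and $Q(\theta,\cdot,\cdot,0)$ vanishes to second order at the origin. For large $s$ and small $\|\varphi\|_{2+\alpha,s}$, it follows that
$$\|\mathcal N_h[\varphi]\|_{\alpha,s}\le C\|\varphi-\langle\varphi\rangle\|_{2+\alpha,s}^2+Ce^{-\tau s}. \tag{2.3}$$
Suppose that $\tilde\varphi$ is also small and that $\tilde h=O_3(|x|^{-\tau})$. The mean value theorem gives
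$$\|\mathcal N_h[\varphi]-\mathcal N_{\tilde h}[\tilde\varphi]\|_{\alpha,s}\le C\big(\|\varphi\|_{2+\alpha,s}+\|\tilde\varphi\|_{2+\alpha,s}+e^{-\tau s}\big)\|\varphi-\tilde\varphi\|_{2+\alpha,s}+C[h-\tilde h]_s . \tag{2.4}$$
Here $[k]_s$ is the supremum of $|k|+|x||\partial k|+|x|^2|\partial^2k|$ over $e^{s-1}\le|x|\le e^{s+2}$. The third derivative in (1.1) is used to estimate, in Hölder norm, the change in $K$ caused by moving the point at which it is evaluated.

Let $X_\kappa$ and $Z_\kappa$ be the spaces of functions on $\mathbb S^{n-1}\times[s_0,\infty)$ with norms
$$\sup_{s\ge s_0}e^{\kappa s}\|\cdot\|_{2+\alpha,s}\qquad\text{and}\qquad\sup_{s\ge s_0}e^{\kappa s}\|\cdot\|_{\alpha,s},$$
respectively. We increase $s_0$ whenever necessary.

**Proposition 2.3.** *Every flow satisfies $\varphi\in X_\sigma$.*

*Proof.* Put $\varphi^\circ=\varphi-\langle\varphi\rangle$ and $P(S)=\sup_{s_0\le s\le S}e^{\sigma s}\|\varphi^\circ\|_{2+\alpha,s}$. By Lemma A.1(3) and (2.3),
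$$P(S)\le C(s_0)+C\Big(\sup_{s\ge s_0}\|\varphi^\circ\|_{2+\alpha,s}\Big)P(S),$$
where the last constant does not depend on $s_0$ or $S$. Lemma 2.2 allows us to absorb the last term when $s_0$ is large, so $\varphi^\circ\in X_\sigma$. Then $\frac d{ds}\langle\varphi\rangle=\langle\mathcal N_h[\varphi]\rangle\in Z_\sigma$. Since $\langle\varphi\rangle\to0$, integration from infinity completes the proof. ∎

We record the effect of a translation. Suppose that the chart $x$ is replaced by $x-b$. A point of a leaf changes its radius by $-b\cdot\theta+O(r^{-1})$ and its direction by $O(r^{-1})$. By Proposition 2.3, the new graph function therefore satisfies
$$\varphi^b=\varphi-e^{-s}\,b\cdot\theta+o(e^{-s})\quad\text{uniformly in }\theta. \tag{2.5}$$

**Proposition 2.4.** *Let $\varphi$ describe a flow, and let $Y\in\mathcal H_\ell$ with $\ell\ge1$. There is a smooth flow described by $\varphi+e^{-\lambda_\ell s}Y+\chi$ with $\chi\in X_{\lambda_\ell+1/4}$.*

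*Proof.* The number $\kappa=\lambda_\ell+\frac14$ is not an eigenvalue of $-L$. Let $\mathcal G:Z_\kappa\to X_\kappa$ be the operator of Lemma A.1, and consider the map
$$\chi\mapsto\mathcal G\big(\mathcal N_h[\varphi+e^{-\lambda_\ell s}Y+\chi]-\mathcal N_h[\varphi]\big)$$
on the closed unit ball of $X_\kappa$. By (2.4) and Proposition 2.3, its values have norm at most $Ce^{-(\sigma-1/4)s_0}$, and its Lipschitz constant is at most $Ce^{-\sigma s_0}$. It therefore has a fixed point when $s_0$ is large.

The resulting function solves (2.2), and it is smooth for $s>s_0$ by parabolic regularity. It tends to zero in the norm $\|\cdot\|_{2+\alpha,s}$, so its graphs have $H>0$ and foliate a neighborhood of infinity. Their area is a constant multiple of $e^{(n-1)s}$, and letting $s\to\infty$ shows that the constant is $\omega$. Thus $e^s$ is again the area radius. ∎

## 3 The velocity of the barycenter

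Let $H'$ be the linearization at $\delta$, in the direction $h$, of the mean curvature of $S_r$. Let $\operatorname{tr}_Th$ be the Euclidean trace of $h$ along $S_r$. The following identities are well known (compare [CW08, Hu09]); we include the computation to fix the constants.

**Lemma 3.1.** *On $S_r$ we have*
$$\Big\langle H'+\frac{\operatorname{tr}_Th}{2r}\Big\rangle=-(n-1)r^{1-n}m(r),\qquad\langle\theta H'\rangle=-(n-1)r^{-n}c(r).$$

*Proof.* Let $\xi$ be the tangential part of $h(\theta,\cdot)$, and let $\operatorname{div}$ be the Euclidean divergence on $S_r$. Then
$$H'=\tfrac12\partial_r\operatorname{tr}_Th-\operatorname{div}\xi-\tfrac{n-1}{2r}h(\theta,\theta), \tag{3.1}$$
$$\mathbb U_1\cdot\theta=\operatorname{div}\xi-\partial_r\operatorname{tr}_Th+\tfrac{n-1}{r}h(\theta,\theta)-\tfrac1r\operatorname{tr}_Th .$$
Hence $2H'+r^{-1}\operatorname{tr}_Th=-\mathbb U_1\cdot\theta-\operatorname{div}\xi$, and integration gives the first identity. Multiplying by $x^i$ and integrating by parts gives
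$$2\int_{S_r}x^iH'=\int_{S_r}\big(-x^i\,\mathbb U_1\cdot\theta+h(\theta,e_i)-\theta^ih_{jj}\big)=-\int_{S_r}\mathbb U_{x^i}\cdot\theta ,$$
which is the second. ∎

Fix $r$ and consider an arbitrary triple $D=(h,u,\varphi)$ consisting of a metric perturbation, an $\mathbb R^n$-valued function, and a function on $\mathbb S^{n-1}$. We measure its distance from the Euclidean triple $D_0=(0,x,0)$ by
$$\|D\|=\|\varphi\|_{C^2}+\sup_{r/2\le|x|\le2r}\big(|h|+r|\partial h|+r^2|\partial^2h|+|\partial u-I|+r|\partial^2u|\big).$$
The distance $\|D-\tilde D\|$ between two triples is defined in the same way from the differences of their entries.

For small $\|D\|$, the graph $\Sigma=\{|x|=re^\varphi\}$ in the metric $\delta+h$ satisfies
$$\frac{rH}{n-1}=1-(L+1)\varphi+\frac{rH'}{n-1}+O(\|D\|^2), \tag{3.2}$$
$$d\mu_g=r^{n-1}\big(1+(n-1)\varphi+\tfrac12\operatorname{tr}_Th+O(\|D\|^2)\big)\,d\theta, \tag{3.3}$$
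where $H'$ and $\operatorname{tr}_Th$ are evaluated at $r\theta$. Define
$$\Phi(D)=\frac1{\omega r^{n-1}}\int_\Sigma\partial_\nu u\,\Big(\frac{n-1}{rH}-1\Big)d\mu_g .$$

Along IMCF the area element evolves by $\partial_t\,d\mu_g=d\mu_g$. Consequently $d\beta/dt$ is the mean of $H^{-1}\partial_\nu u$ over $\Sigma_t$. By (1.3) and the divergence theorem, $\partial_\nu u$ has mean zero on $\Sigma_t$. Therefore
$$\frac{d\beta}{ds}=r\,\Phi(D). \tag{3.4}$$

**Lemma 3.2.** *We have $\Phi(D)=r^{1-n}c(r)+\mathcal R(D)$, where $\mathcal R(D_0)=0$ and*
$$|\mathcal R(D)-\mathcal R(\tilde D)|\le C\big(\|D\|+\|\tilde D\|\big)\|D-\tilde D\| \tag{3.5}$$
*whenever $\|D\|$ and $\|\tilde D\|$ are small. The constants depend only on $n$.*

*Proof.* Let $J=(\varphi,\nabla\varphi,\nabla^2\varphi,h,|x|\partial h,\partial u-I)$, with the last three entries evaluated at $re^\varphi\theta$. Let $J_0$ be the same list with these entries evaluated at $r\theta$. By scaling, $\Phi(D)=\langle G(\theta,J)\rangle$ for a fixed smooth function $G$ with $G(\theta,0)=0$. Denote its linearization at $J=0$ by $G'$, and write
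$$\Phi(D)=\langle G'J_0\rangle+\langle G'(J-J_0)\rangle+\langle G(\theta,J)-G'J\rangle .$$

At $D_0$ the factor $\frac{n-1}{rH}-1$ vanishes and $\partial_\nu u=\theta$. Since $(L+1)\theta=0$, the expansion (3.2) and Lemma 3.1 give
$$\langle G'J_0\rangle=\Big\langle\theta\Big((L+1)\varphi-\frac{rH'}{n-1}\Big)\Big\rangle=r^{1-n}c(r).$$

Each nonzero entry of $J-J_0$ has the form $\int_0^\varphi\partial_y\big(k(re^y\theta)\big)dy$, where $k$ is $h$, $|x|\partial h$ or $\partial u-I$. Such an expression satisfies (3.5). So does the third term, because $G-G'$ vanishes to second order and $|J-\tilde J|\le C\|D-\tilde D\|$. ∎

Finally, put $R'=\partial_j\partial_kh_{jk}-\partial_k\partial_kh_{jj}$. For affine $f$ we have
$$\partial_k\mathbb U_f^k=fR',\qquad R'=R_g+O\big(|h||\partial^2h|+|\partial h|^2\big). \tag{3.6}$$

## 4 Proof of Theorem 1.1 and Theorem 1.2

*Proof of Theorem 1.1.* By (1.1), (1.3) and Proposition 2.3, we have $\|D\|=O(r^{-\sigma})$. Equation (3.4) and Lemma 3.2 with $\tilde D=D_0$ give
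$$\frac{d\beta}{ds}=r^{2-n}c(r)+O(r^{1-2\sigma}).$$
By (3.6) and the divergence theorem,
$$|c(r)|\le C+Cr^{n-1-2\sigma}+C\int_{r_0<|x|<r}|x||R_g|\,dx .$$
Since $ds=dr/r$ and $2\sigma>1$, Fubini's theorem yields
$$\int^\infty\Big|\frac{d\beta}{ds}\Big|\,ds\le C+C\int_{|x|>r_0}|x|^{3-n}|R_g|\,dx<\infty .$$
Thus $\beta$ converges. ∎

*Proof of Theorem 1.2.* Let $\varphi_1,\varphi_2$ describe two flows, and put $\psi=\varphi_1-\varphi_2$. By Proposition 2.3 and (2.4), $\psi_s-L\psi\in Z_{2\sigma}$. Since $1<2\sigma<\lambda_2$ and $\psi\to0$, Lemma A.1 provides $a\in\mathbb R^n$ with
$$\psi-e^{-s}a\cdot\theta\in X_{2\sigma}. \tag{4.1}$$

We claim that $a=z_1-z_2$. Write the area element of the $j$-th leaf as $r^{n-1}I_j\,d\theta$, and put $u_j=u(re^{\varphi_j}\theta)$, so that $\beta_j=\langle u_jI_j\rangle$. We have $u_j=r\theta+O(r^{1-\sigma})$ and $I_j=1+O(r^{-\sigma})$. Moreover,
$$u_1-u_2=r\psi\big(\theta+O(r^{-\sigma})\big),\qquad I_1-I_2=(n-1)\psi+O\big(r^{-\sigma}\|\psi\|_{C^1}\big).$$
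Since $\|\psi\|_{C^1}=O(r^{-1})$, it follows that
$$\beta_1-\beta_2=n\langle r\psi\,\theta\rangle+o(1)=n\langle(a\cdot\theta)\theta\rangle+o(1)=a+o(1).$$
This proves the claim. Assertion (2) now follows from (4.1) and (2.5).

For assertion (1), take any flow, with center $z_0$, and apply Proposition 2.4 with $Y=(z-z_0)\cdot\theta$. By the claim, the new flow has center $z$. ∎

## 5 Reflection symmetry to the order $r^{-1-\tau}$

In this section $3\le n\le6$. These are exactly the dimensions in which $\frac{n-2}2<\lambda_2$. Decreasing $\tau$ preserves (1.1)–(1.3), so we may assume in addition that $\tau<\lambda_2$ and that $1+\tau$ is not an eigenvalue of $-L$. Then $1+\tau<\lambda_3$.

Conditions (1.1) and (1.2) are preserved by translations of the chart, with the possible exception of the last condition in (1.2). We use that condition only in the original chart.

**Proposition 5.1.** *Given a flow, there is $b\in\mathbb R^n$ such that its graph function in the chart $x-b$ satisfies $\varphi\in X_\tau$. Under (1.2), we can arrange in addition that*
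$$\varphi(\theta,s)-\varphi(-\theta,s)\in X_{1+\tau}. \tag{5.1}$$

*Proof.* Put $\tilde h(x)=h(-x)$ and $\tilde\varphi(\theta,s)=\varphi(-\theta,s)$. Then $\tilde\varphi$ solves (2.2) with $\tilde h$ in place of $h$. If (1.2) holds and $\varphi\in X_\tau$, then by (2.4) the odd function $\psi=\varphi-\tilde\varphi$ satisfies
$$\|\psi_s-L\psi\|_{\alpha,s}\le Ce^{-\tau s}\|\psi\|_{2+\alpha,s}+Ce^{-(1+\tau)s}. \tag{5.2}$$

*Case $n=3$.* Here $\tau<1$, so Proposition 2.3 gives $\varphi\in X_\tau$ in every translated chart. Assume (1.2). By (5.2) and Lemma A.1, there is $b$ with $\psi-2e^{-s}b\cdot\theta\in X_{2\tau}$.

Pass to the chart $x-b$. By (2.5), the new $\psi$ is $o(e^{-s})$, so the same argument gives $\psi\in X_{2\tau}$. Since $3\tau>1+\tau$, the right side of (5.2) is now $O(e^{-(1+\tau)s})$. Another application of Lemma A.1 proves (5.1).

*Case $4\le n\le6$.* Here $\tau>1$, and we choose $\sigma$ with $2\sigma\le\tau$. By (2.3) and Lemma A.1, there is $b$ with $\varphi-e^{-s}b\cdot\theta\in X_{2\sigma}$. Pass to the chart $x-b$, in which $\varphi=o(e^{-s})$ by (2.5).

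If $\varphi\in X_\kappa$ with $\kappa>\frac12$, then $\mathcal N_h[\varphi]\in Z_{\kappa'}$ for $\kappa'=\min(2\kappa,\tau)\in(1,\lambda_2)$. The terms of degree $0$ and $1$ in Lemma A.1(2) vanish because $\varphi=o(e^{-s})$, so $\varphi\in X_{\kappa'}$. Starting from $\kappa=\sigma$, we reach $\varphi\in X_\tau$ in finitely many steps.

Under (1.2), the right side of (5.2) is then $O(e^{-(1+\tau)s})$. Lemma A.1 expresses $\psi$, up to an element of $X_{1+\tau}$, by terms of degree at most $2$. The terms of even degree vanish because $\psi$ is odd, and the term of degree $1$ vanishes because $\psi=o(e^{-s})$. ∎

*Proof of Theorem 1.3.* By (1.2) and the expansion of the scalar curvature,
$$R'=O(|x|^{-2-2\tau}),\qquad R'(x)-R'(-x)=O(|x|^{-3-2\tau}).$$
Only the odd part of $R'$ contributes to the integral of $x^iR'$ over a centered annulus. Thus (3.6) shows that $c(r)$ converges, since $2\tau>n-2$.

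Let $b$ be given by Proposition 5.1, and let $c^b(r)$ be the quantity $c(r)$ computed in the chart $x-b$. The region between $S_r$ and $S_r+b$ has volume $O(r^{n-1})$. Applying (3.6) there with $f=x^i-b^i$, we find
$$c^b(r)=c(r)-m(r)\,b+O(r^{n-2-2\tau})=c-mb+o(1). \tag{5.3}$$

In the translated chart we use the harmonic coordinates $u^b(x)=u(x+b)-b$. They satisfy (1.3) and $u^b(x)+u^b(-x)\to0$. By Lemma A.2,
$$u^b(x)+u^b(-x)=O_2(|x|^{-\tau}). \tag{5.4}$$
Let $D=(h,u^b,\varphi)$ be the triple of a leaf in this chart, and let
$$\tilde D=\big(h(-x),\,-u^b(-x),\,\varphi(-\theta)\big)$$
be its reflection. By (1.2), (5.4) and Proposition 5.1,
$$\|D\|=\|\tilde D\|=O(r^{-\tau}),\qquad\|D-\tilde D\|=O(r^{-1-\tau}). \tag{5.5}$$

The barycenter of $D$ is $\beta-b$, and that of $\tilde D$ is $b-\beta$. By (5.4) and (5.5), they differ by $O(r^{-\tau})$. Hence
$$z=b. \tag{5.6}$$

Reflection also changes the signs of $\Phi$ and of $c^b(r)$, so $\mathcal R(\tilde D)=-\mathcal R(D)$. Lemma 3.2 and (5.5) then give $\mathcal R(D)=O(r^{-1-2\tau})$. Combining this with (3.4), (5.3) and (5.6), we obtain
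$$\frac{d\beta}{ds}=r^{2-n}c^b(r)+O(r^{-2\tau})=r^{2-n}\big(c-mz+o(1)\big).$$
Integration from $s$ to infinity gives (1.4). ∎

## 6 Applications

### 6.1 The flow from the horizon

We use Bartnik's quasi-spherical metrics [Ba93], whose coordinate spheres solve IMCF.

*Proof of Theorem 1.4.* Consider
$$g=N^2dr^2+r^2\gamma,\qquad N^{-2}=1-\frac{2\mu(r,\theta)}r .$$
Its scalar curvature is $R_g=2r^{-2}(1-N^{-2}-N^{-1}\Delta N)+4r^{-1}N^{-3}N_r$. In terms of $\mu$, this reads
$$r^2R_g=4\mu_r-\frac{2\Delta\mu}{r-2\mu}-\frac{6|\nabla\mu|^2}{(r-2\mu)^2}. \tag{6.1}$$

Put $a=3mp$. Fix a smooth function $\chi$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For constants $\Lambda>0$ and $\rho\gg1$, take
$$\mu=\mu_0(r)+\chi(r/\rho)\,\frac{a\cdot\theta}r .$$
Here $\mu_0$ is smooth and nondecreasing, equals $m_0:=m-2\Lambda/\rho$ for $r\le\rho/2$, and equals $m-\Lambda\rho/r^2$ for $r\ge\rho$.

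For $r\le\rho$ we have $r^2R_g=4\mu_0'\ge0$. For $r\ge\rho$, equation (6.1) gives
$$r^2R_g=\frac{8\Lambda\rho}{r^3}+\frac{4\chi'\,a\cdot\theta}{\rho r}+\frac{8\mu\chi\,a\cdot\theta}{r^2(r-2\mu)}-\frac{6|\nabla\mu|^2}{(r-2\mu)^2}.$$
As long as $|\mu|\le m+1\le\rho/8$, the last three terms together are bounded in absolute value by $C_0\rho/r^3$, where $C_0$ depends only on $m$, $a$ and $\chi$. We fix $\Lambda>C_0$. We then take $\rho$ so large that these bounds on $\mu$ hold and $2\Lambda/\rho<\min(m,\varepsilon)$. It follows that $R_g\ge0$ and $R_g=O(r^{-5})$.

Let $M=[2m_0,\infty)\times\mathbb S^2$. Near $\partial M$, the metric is the Schwarzschild metric of mass $m_0$. The spheres with $r>2m_0$ have $H=2/(rN)>0$, so $\partial M$ is an outermost minimal surface, and $m-\sqrt{|\partial M|/16\pi}=m-m_0<\varepsilon$. The function $t=2\log(r/2m_0)$ satisfies $|dt|_g=H$. The coordinate spheres therefore form the flow from $\partial M$.

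In the chart $x=r\theta$ we have $h=(N^2-1)\,\theta\otimes\theta$. The even part of $N^2-1$ is $2m/r+O(r^{-2})$, and its odd part is $2a\cdot\theta/r^2+O(r^{-3})$, with corresponding bounds on all derivatives. Hence (1.1) and (1.2) hold for every $\tau\in(\frac12,1)$. By (3.1), $H'=-(N^2-1)/r$. Lemma 3.1 then shows that the mass is $m$ and that $c=a/3=mp$.

Finally, $\varphi\equiv0$ in this chart, so the conclusions of Proposition 5.1 hold with $b=0$. By (5.6), $z=0$. ∎

### 6.2 The Hawking mass

*Proof of Theorem 1.5.* (1) Translating the chart does not change $m$. By Proposition 5.1, we may therefore assume that $\|D\|=O(r^{-\tau})$. Since $|\Sigma_t|=\omega r^{n-1}$, equation (3.3) gives
$$(n-1)\langle\varphi\rangle=-\tfrac12\langle\operatorname{tr}_Th\rangle+O(r^{-2\tau}).$$
By (3.2) and Lemma 3.1,
$$\mathcal W=1+\frac{2r}{n-1}\Big\langle H'+\frac{\operatorname{tr}_Th}{2r}\Big\rangle+O(r^{-2\tau})=1-2m(r)r^{2-n}+O(r^{-2\tau}).$$
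Thus $m_H=m(r)+O(r^{n-2-2\tau})\to m$.

(2) Apply Proposition 2.4 to the expanding spheres in $\mathbb R^n$, with $0\ne Y\in\mathcal H_2$. The trace-free second fundamental form of the resulting flow satisfies
$$r|\mathring A|=r^{-\lambda_2}\big(|(\nabla^2Y)^\circ|+o(1)\big).$$
The trace-free Hessian $(\nabla^2Y)^\circ$ does not vanish identically, because Bochner's formula gives
$$\langle|(\nabla^2Y)^\circ|^2\rangle=\frac{2n(n+1)(n-2)}{n-1}\langle Y^2\rangle .$$
The evolution equation $\partial_tH=-\Delta_\Sigma H^{-1}-|A|^2H^{-1}$ yields, for some $c_0>0$ and all large $t$,
$$\frac{d\mathcal W}{dt}=-\frac{2r^2}{(n-1)^2|\Sigma_t|}\int_{\Sigma_t}\Big(\frac{|\nabla^\Sigma H|^2}{H^2}+|\mathring A|^2\Big)d\mu\le-c_0\,r^{-2\lambda_2}.$$
Since $\mathcal W\to1$, integration from infinity gives $\mathcal W-1\ge c_1r^{-2\lambda_2}$ with $c_1>0$. Therefore
$$m_H\le-\tfrac{c_1}2\,r^{\,n-2-\frac{4n}{n-1}}.$$
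The exponent equals $(n^2-7n+2)/(n-1)$, which is positive for $n\ge7$. ∎

## Appendix A. Two linear problems

**Lemma A.1.** *Let $\kappa>0$ be different from every $\lambda_\ell$.*

1. *The operator $\partial_s-L$ has a right inverse $\mathcal G:Z_\kappa\to X_\kappa$ whose norm is bounded independently of $s_0$.*
2. *If $\psi$ is locally of class $C^{2+\alpha}$ and $\psi_s-L\psi\in Z_\kappa$, then there are $Y_\ell\in\mathcal H_\ell$ such that*
$$\psi-\sum_{\lambda_\ell<\kappa}e^{-\lambda_\ell s}Y_\ell\in X_\kappa .$$
3. *If $\kappa<1$, $\langle\psi\rangle\equiv0$ and $f=\psi_s-L\psi$, then, with $C$ independent of $s_0$ and $S$,*
$$\sup_{s_0\le s\le S}e^{\kappa s}\|\psi\|_{2+\alpha,s}\le Ce^{\kappa s_0}\|\psi(\cdot,s_0)\|_{C^{2,\alpha}}+C\sup_{s_0\le s\le S}e^{\kappa s}\|f\|_{\alpha,s}.$$

*Proof.* Let $\Pi$ be the orthogonal projection onto $\bigoplus_{\lambda_\ell<\kappa}\mathcal H_\ell$, and set
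$$\mathcal Gf(s)=\int_{s_0}^se^{(s-s')L}(1-\Pi)f(s')\,ds'-\int_s^\infty e^{(s-s')L}\Pi f(s')\,ds' .$$
The spectral theorem gives $\|\mathcal Gf(s)\|_{L^2}\le Ce^{-\kappa s}\|f\|_{Z_\kappa}$. The initial value $\mathcal Gf(s_0)$ lies in a fixed finite-dimensional space of smooth functions. Schauder estimates on time intervals of bounded length now prove (1).

For (2), the difference $\psi-\mathcal G(\psi_s-L\psi)$ solves the heat equation, and we expand it in spherical harmonics. For (3), we use Duhamel's formula from $s_0$, the bound $\|e^{sL}\|\le e^{-s}$ on functions of mean zero, and the Schauder estimates. ∎

**Lemma A.2.** *Coordinates $u$ satisfying (1.3) exist, and any two choices differ by a constant plus $O_2(|x|^{-\tau})$. If $h(x)-h(-x)=O_2(|x|^{-1-\tau})$, then $u(x)+u(-x)$ is a constant plus $O_2(|x|^{-\tau})$.*

*Proof.* Extend $g$ from a neighborhood of infinity to a metric on $\mathbb R^n$. The operator $\Delta_g:C^{2,\alpha}_\delta\to C^{0,\alpha}_{\delta-2}$ between weighted Hölder spaces is an isomorphism for $2-n<\delta<0$. For $0<\delta<1$ it is surjective, and its kernel consists of the constants; see [Ba86] and [LP87, Section 9].

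Since $\Delta_gx^i\in C^{0,\alpha}_{-1-\tau}$, taking $\delta=1-\tau$ produces harmonic functions $u^i$ with $u-x\in C^{2,\alpha}_{1-\tau}$. Their flux vanishes because they are harmonic on all of $\mathbb R^n$.

After multiplication by a cutoff, the same mapping properties imply the following. If $v=O_2(|x|^\delta)$ for some $\delta<1$ and $\Delta_gv\in C^{0,\alpha}_{-2-\tau}$ near infinity, then $v$ is a constant plus $O_2(|x|^{-\tau})$. This applies to the difference of two choices of $u$.

It also applies to $v=u(x)+u(-x)$ under the parity hypothesis. Indeed, $u(-x)$ is harmonic for $\tilde g=\delta+h(-x)$, so $\Delta_gv=(\Delta_g-\Delta_{\tilde g})[u(-x)]\in C^{0,\alpha}_{-2-\tau}$. ∎

## References

[Ba86] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986).

[Ba93] R. Bartnik, *Quasi-spherical metrics and prescribed scalar curvature*, J. Differential Geom. 37 (1993).

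[BO87] R. Beig and N. Ó Murchadha, *The Poincaré group as the symmetry group of canonical general relativity*, Ann. Physics 174 (1987).

[CN15] C. Cederbaum and C. Nerz, *Explicit Riemannian manifolds with unexpectedly behaving center of mass*, Ann. Henri Poincaré 16 (2015).

[CW08] J. Corvino and H. Wu, *On the center of mass of isolated systems*, Classical Quantum Gravity 25 (2008).

[Ge90] C. Gerhardt, *Flow of nonconvex hypersurfaces into spheres*, J. Differential Geom. 32 (1990).

[HI01] G. Huisken and T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[HI08] G. Huisken and T. Ilmanen, *Higher regularity of the inverse mean curvature flow*, J. Differential Geom. 80 (2008).

[Hu09] L.-H. Huang, *On the center of mass of isolated systems with general asymptotics*, Classical Quantum Gravity 26 (2009).

[Hu10] L.-H. Huang, *Foliations by stable spheres with constant mean curvature for isolated systems with general asymptotics*, Comm. Math. Phys. 300 (2010).

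[HW24] B. Harvie and Y.-K. Wang, *Quasi-spherical metrics and the static Minkowski inequality*, arXiv preprint (2024).

[HY96] G. Huisken and S.-T. Yau, *Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature*, Invent. Math. 124 (1996).

[LP87] J. M. Lee and T. H. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987).

[LSU68] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[LW17] H. Li and Y. Wei, *On inverse mean curvature flow in Schwarzschild space and Kottler space*, Calc. Var. Partial Differential Equations 56 (2017).

[Ne15] C. Nerz, *Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry*, Calc. Var. Partial Differential Equations 54 (2015).

[RT74] T. Regge and C. Teitelboim, *Role of surface integrals in the Hamiltonian formulation of general relativity*, Ann. Physics 88 (1974).

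[Sc16] J. Scheuer, *Pinching and asymptotical roundness for inverse curvature flows in Euclidean space*, J. Geom. Anal. 26 (2016).

[SWW09] Y. Shi, G. Wang and J. Wu, *On the behavior of quasi-local mass at the infinity along nearly round surfaces*, Ann. Global Anal. Geom. 36 (2009).

[Ur90] J. Urbas, *On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures*, Math. Z. 205 (1990).
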